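\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Comparison for Variable Finsler Metrics]{Comparison Principles for the Infinity Laplacian of a Variable Finsler Metric with Applications to Nonsmooth Aronsson Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morfe proved that, for any fixed Finsler norm in $\R^d$, the viscosity solutions of the infinity Laplace equation are exactly the absolutely minimizing Lipschitz extensions. This paper extends that theorem, and the accompanying comparison principles, to arbitrary norms that depend on the point in a $C^1$ manner. A counterexample shows that Lipschitz dependence is not enough, whichever semicontinuous second-order equation is used. More generally, viscosity solutions of the Aronsson equation are shown to be absolute minimizers for a class of nonsmooth quasiconvex Hamiltonians $H(x,p)$. The proofs build test functions from control paths, using a self-concordant barrier and a penalty on occupation times.
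\end{abstract}

\maketitle

\section{Introduction}

This paper studies the infinity Laplacian of a norm that varies from point to point and need not be smooth or strictly convex. A \emph{Finsler metric} is a locally Lipschitz function $\varphi:\R^d\times\R^d\to[0,+\infty)$ such that each $\varphi(x,\cdot)$ is convex and positively one-homogeneous, and $\Lambda^{-1}|v|\le\varphi(x,v)\le\Lambda|v|$ for some constant $\Lambda$. Its dual is $\varphi^*(x,p)=\max\{\langle p,v\rangle\mid\varphi(x,v)\le1\}$.

The infinity Laplacian of $\varphi$ is the case $H=\varphi^*$ of the Aronsson operator $\langle D^2u\,H_p+H_x,H_p\rangle$. If $H$ is only locally Lipschitz, the pair $(H_x,H_p)$ is replaced by Clarke's generalized gradient $\partial H$. The operator is then multivalued, with upper and lower envelopes
\begin{align*}
G_H^*(x,p,X)&=\max\{\langle Xq+a,q\rangle\mid(a,q)\in\partial H(x,p)\},\\
G^H_*(x,p,X)&=\min\{\langle Xq+a,q\rangle\mid(a,q)\in\partial H(x,p)\}.
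\end{align*}
For $H=\varphi^*$ these are written $G_\varphi^*$ and $G^\varphi_*$. When $\varphi$ does not depend on $x$, they are the operators treated by Morfe \cite{Morfe}. The results below hold in the following class.

\begin{definition}\label{D:adm}
Let $U\subseteq\R^d$ be open. A locally Lipschitz function $H:U\times\R^d\to\R$ is \emph{admissible} if it has two properties.
\begin{itemize}
\item[(A1)] Each $H(x,\cdot)$ has convex sublevel sets, and $\langle q,p'-p\rangle<0$ whenever $(a,q)\in\partial H(x,p)$ and $H(x,p')<H(x,p)$.
\item[(A2)] If $H(x_0,p_0)>\inf H(x_0,\cdot)$ and $\epsilon>0$, then, for all $z=(x,p)$ and $z'=(x',p')$ in some neighborhood of $(x_0,p_0)$ and all $\xi\in\partial H(z)$,
\begin{equation}\label{E:A2}
H(z)+\langle\xi,z'-z\rangle\le H(z')+\epsilon\big(|x'-x|+|H(z')-H(z)|\big).
\end{equation}
\end{itemize}
A Finsler metric $\varphi$ is \emph{admissible} if $\varphi^*$ is.
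\end{definition}

By Lemma \ref{L:examples} in the appendix, a Finsler metric is admissible whenever it is $C^1$ in $x$ in any one of three senses:
\begin{itemize}
\item $D_x\varphi$ exists and is continuous;
\item $D_x\varphi^*$ exists and is continuous;
\item the unit ball at $x$ is the convex hull of $\{f_i(x)\}_{i\in\mathcal I}$, where $\mathcal I$ is a compact metric space and $f_i(x)$, $Df_i(x)$ are continuous in $(i,x)$.
\end{itemize}
The last case covers $\varphi_0(B(x)v)$, with $\varphi_0$ any Finsler norm and $B$ an invertible $C^1$ matrix field. It also covers polytopes whose combinatorial type changes with $x$.

The first result concerns the Dirichlet problem with a variable diffusivity $c\ge0$. Say that $c$ satisfies the \emph{Osgood condition} if, for each zero $x_0$ of $c$, there is a nondecreasing $\omega:(0,1)\to(0,+\infty)$ such that
\begin{equation}\label{E:osgood}
c(x)\le\omega(|x-x_0|)\quad\text{for }x\ne x_0\text{ near }x_0,\qquad\int_0^1\frac{dr}{\omega(r)}=+\infty.
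\end{equation}

\begin{theorem}\label{T:dirichlet}
Let $\varphi$ be an admissible Finsler metric and $U\subseteq\R^d$ a bounded open set. Let $f,c\in C(U)$, where $c\ge0$ satisfies the Osgood condition. If $u\in USC(\overline U)$ and $v\in LSC(\overline U)$ satisfy
\[
u-c(x)G_\varphi^*(x,Du,D^2u)\le f(x)\le v-c(x)G_*^\varphi(x,Dv,D^2v)\quad\text{in }U
\]
and $u\le v$ on $\partial U$, then $u\le v$ in $U$. Moreover, $u$ and $v$ are locally Lipschitz in $\{c>0\}$.
\end{theorem}

The comparison statement in \cite[Theorem 1]{Morfe} is the case in which $\varphi$ is independent of $x$ and $\sqrt c$ is Lipschitz. Here it suffices, for example, that $c$ itself be Lipschitz. The integral condition in \eqref{E:osgood} is sharp even for the Euclidean norm; see Remark \ref{R:osgood}.

\subsection{Minimal Lipschitz Extensions}
A locally Lipschitz function $u$ is an \emph{absolute minimizer} for $H$ in $U$ if
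\begin{equation}\label{E:AM}
\esssup_V H(x,Du)\le\esssup_V H(x,Dv)
\end{equation}
whenever $V\subset\subset U$ is open and $v\in C(\overline V)$ is locally Lipschitz in $V$ with $v=u$ on $\partial V$. It is \emph{absolutely subminimizing} (resp.\ \emph{superminimizing}) if this holds for those $v$ with $v\le u$ (resp.\ $v\ge u$). When $H=\varphi^*$, this is the minimal Lipschitz extension problem for the nonsymmetric distance
\[
\rho(x,y)=\inf\Big\{\int_0^1\varphi(\gamma,\dot\gamma)\,ds\ \Big|\ \gamma\text{ Lipschitz},\ \gamma(0)=x,\ \gamma(1)=y\Big\}.
\]
Write $u\in CCA_\varphi(U)$, for \emph{comparison with cones from above}, if $u\in USC(U)$ and $u-\lambda\rho(x_0,\cdot)$ attains its maximum over $\overline V$ on $\partial V$ for every open $V\subset\subset U$, every $x_0\notin V$, and every $\lambda>0$.

The next theorem extends the main result of \cite{Morfe} to variable metrics.

\begin{theorem}\label{T:cones}
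Let $\varphi$ be an admissible Finsler metric and $U\subseteq\R^d$ an open set. For $u\in USC(U)$, the following are equivalent:
\begin{itemize}
\item[(i)] $-G_\varphi^*(x,Du,D^2u)\le0$ in $U$;
\item[(ii)] $u\in CCA_\varphi(U)$;
\item[(iii)] $u$ is locally Lipschitz and absolutely subminimizing for $\varphi^*$ in $U$.
\end{itemize}
Consequently, the absolute minimizers are exactly the viscosity solutions of $-G_\varphi^*\le0\le-G_*^\varphi$. If $U$ is bounded, $u\in USC(\overline U)$ is a subsolution, and $v\in LSC(\overline U)$ is a supersolution, then $\max_{\overline U}(u-v)=\max_{\partial U}(u-v)$.
\end{theorem}

\subsection{General Hamiltonians}
Neither homogeneity nor convexity is needed to pass from the equation to the variational problem.

\begin{theorem}\label{T:general}
Let $H$ be admissible in $U$. Every locally Lipschitz function with $-G_H^*(x,Du,D^2u)\le0$ in $U$ is absolutely subminimizing. Hence every locally Lipschitz viscosity solution of $-G_H^*\le0\le-G_*^H$ is an absolute minimizer.

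If $H(x,p)\to+\infty$ as $|p|\to\infty$, locally uniformly in $x$, then every locally bounded upper semicontinuous subsolution is locally Lipschitz.
\end{theorem}

By Lemma \ref{L:examples}, this applies to Bellman Hamiltonians $\max_{i\in\mathcal I}\{\langle f_i(x),p\rangle-l_i(x)\}$ with $C^1$ data. It also applies to Hamiltonians that are convex in $p$ with $D_xH$ continuous, and to maxima of $C^1$ Hamiltonians satisfying (A1). The special case of a convex $H(p)$ is the problem posed by Armstrong, Crandall, Julin, and Smart \cite{ACJS} and repeated in \cite{Morfe}.

\subsection{Lipschitz Metrics}
The operators $G_\varphi^*$ and $G_*^\varphi$ make sense for every Finsler metric, so one would like to drop admissibility altogether. This is impossible, and a different choice of equation does not help.

\begin{theorem}\label{T:counter}
Let $d\ge2$ and
\[
\varphi(x,v)=\exp\big(\min\{1,|x_2|+\dots+|x_d|\}\big)\max_{1\le i\le d}|v_i|.
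\]
The following statements hold in a small ball $B$ centered at the origin.
\begin{itemize}
\item[(a)] The function $\sin x_1$ solves $-G_\varphi^*\le0\le-G_*^\varphi$, but it is not an absolute minimizer.
\item[(b)] The comparison principles of Theorem \ref{T:dirichlet} (with $c=1$ and $f=0$) and Theorem \ref{T:cones} both fail.
\item[(c)] There is no pair consisting of an upper semicontinuous $\mathcal G^*(x,r,p,X)$ and a lower semicontinuous $\mathcal G_*(x,r,p,X)$ such that, in every open subset of $B$, the absolute minimizers are exactly the viscosity solutions of $-\mathcal G^*\le0\le-\mathcal G_*$.
\end{itemize}
\end{theorem}

\subsection{Method of Proof}
Suppose that $w$ solves $H(x,Dw)=g(x,w)$. Formal differentiation shows that the Aronsson operator of $w$ equals $\langle g_x+g_rDw,H_p\rangle$. The positive results all follow from the fact that this computation may be used as though $w$ were a smooth test function.

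\begin{theorem}\label{T:core}
Let $H$ be admissible in $U$. Let $w$ be a locally Lipschitz viscosity solution of $H(x,Dw)=g(x,w)$ in $U$, where $g=g(x,r)$ is $C^1$ near the graph of $w$ and $g(x,w(x))>\inf H(x,\cdot)$. Let $u\in USC(U)$, and suppose that the set $Z$ of maximum points of $u-w$ in $U$ is nonempty and compact.

Then there are $x_*\in Z$ and $p_*\in\R^d$ with $H(x_*,p_*)=g(x_*,w(x_*))$, and upper jets $(x_j,p_j,X_j)$ of $u$ with $(x_j,p_j)\to(x_*,p_*)$, such that
\[
\limsup_{j\to\infty}\ \max_{(a,q)\in\partial H(x_j,p_j)}\langle X_jq+a-e_*,q\rangle\le0,
\]
where $e_*=g_x(x_*,w(x_*))+g_r(x_*,w(x_*))\,p_*$.
\end{theorem}

For a fixed norm, characteristics are straight lines along which the gradient is constant, and the construction in \cite{Morfe} works near a single face of the unit ball. When $H$ depends on $x$, the gradient moves and can cross a corner of $H$ exactly at the contact point. The maximum in $G_H^*$ may then select a direction in which the characteristic has never traveled.

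Here $w$ is instead bounded above by paraboloids transported along control paths, the controls being approximate affine minorants of $H-g$. If the time spent on a control $(a,q)$ can be both increased and decreased, a second variation bounds $\langle Xq+a,q\rangle$. A small quadratic penalty on occupation times forces the optimal path to use a control close to each nearly active one. Closeness is measured in the local norm of a self-concordant barrier. In that norm the nearly active controls form a set of bounded size, however degenerate $H$ may be.

\subsection{Extensions and Open Problems}
Admissibility is not claimed to be necessary. Condition (A2) is a variant of the lower-$C^1$ property studied by Spingarn \cite{Spingarn}, with no error proportional to $|p'-p|$ allowed. Whether regularity in the sense of Clarke \cite{Clarke} can replace it is left open. The converse of Theorem \ref{T:general} is proved here only for Finsler metrics, and existence for the Dirichlet problem is not discussed.

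\subsection{Related Literature}
\subsubsection{Absolute minimizers and the Aronsson equation}
In the Euclidean case, the PDE characterization is due to Jensen \cite{Jensen}, and comparison with cones to Crandall, Evans, and Gariepy \cite{CEG}. Gariepy, Wang, and Yu \cite{GWY} proved that solutions are absolute minimizers for $H(p)$ of class $C^2$. Yu \cite{Yu} did so for convex, coercive $H(x,p)$ of class $C^2$; this is the closest antecedent of Theorem \ref{T:general}. For the opposite implication, see \cite{BJW,CWY,ACJS}. Ara\'ujo, Mari, and Pessoa \cite{AMP} prove comparison with curved cones on smooth, strongly convex Finsler manifolds. For rough $H(x,p)$, comparison with distance functions and uniqueness of absolute minimizers are obtained without the equation in \cite{CD,GXY,MWZ}.

\subsubsection{Gradient discontinuities}
Aronsson, Crandall, and Juutinen \cite{ACJ} asked for the PDE characterization for a general fixed norm. Special cases were settled by Crandall, Gunnarsson, and Wang \cite{CGW} and by Morfe and Souganidis \cite{MS}, and the general case by Morfe \cite{Morfe}. The idea of treating a nonsmooth cone as a test function comes from \cite{Morfe}, though no result of that paper is used. The link with Hamilton--Jacobi flows goes back to \cite{BEJ,JS}, and the barrier is that of Nesterov and Nemirovskii \cite{NN}. The finite-difference arguments in Section \ref{S:finsler} adapt those of Armstrong and Smart \cite{AS1,AS2} and Le Gruyer and Archer \cite{LGA}.

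\subsection{Organization of the Paper}
Part 1 introduces the tools. Part 2 constructs the test functions and proves Theorem \ref{T:core}. Part 3 deduces Theorems \ref{T:dirichlet}--\ref{T:counter}. The appendix checks admissibility in the examples.

\subsection{Notation}
Semicontinuous functions are real-valued. A triple $(x,p,X)$, with $X$ symmetric, is an \emph{upper jet} of $u$ if
\[
u(x+v)\le u(x)+\langle p,v\rangle+\tfrac12\langle Xv,v\rangle+o(|v|^2).
\]
Differential inequalities are understood in the viscosity sense \cite{CIL}. For instance, $G_H^*(x,Du,D^2u)\ge\alpha(x)$ means that $G_H^*(x,p,X)\ge\alpha(x)$ for every upper jet. The open Euclidean ball of radius $r$ about the origin is $B_r$, and $\cC(\cF)=\{s\ell\mid s\ge0,\ \ell\in\cF\}$ is the cone generated by a set $\cF$.

\part{Two Tools: Transported Paraboloids and Barriers}

\section{Preliminaries}\label{S:prelim}

\subsection{Generalized Gradients}
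The following facts can be found in \cite[Chapter 2]{Clarke}. For locally Lipschitz $w$, the set $\partial w(x)$ is the convex hull of the limits of $Dw$ along sequences tending to $x$, and any given null set may be avoided. The map $\partial w$ is locally bounded, has closed graph, and contains all viscosity sub- and supergradients. Along a Lipschitz curve, $\frac d{ds}w(x(s))\le\max_{p\in\partial w(x(s))}\langle p,\dot x(s)\rangle$ almost everywhere.

It follows that, if $H$ satisfies (A1) and $k$ is continuous, then
\begin{equation}\label{E:clarke}
H(x,Dw)\le k(x)\ \text{ a.e.}\iff H(x,p)\le k(x)\ \text{ for all }x\text{ and }p\in\partial w(x).
\end{equation}
Both conditions are equivalent to the viscosity inequality.

For a Finsler metric, homogeneity gives $\langle q,p\rangle=\varphi^*(x,p)$ for all $(a,q)\in\partial\varphi^*(x,p)$, and $a=0$ if $p=0$. In particular, $G_\varphi^*(x,0,0)=0$.

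\subsection{Two Reductions}
If $H$ is admissible, so is $\underline H(x,p)=H(x,-p)$, and $G^*_{\underline H}(x,-p,-X)=-G_*^H(x,p,X)$. Thus each statement about subsolutions yields one about supersolutions. Also, a function that is both absolutely subminimizing and superminimizing is an absolute minimizer. To see this, apply \eqref{E:AM} on $\{u>v\}$ and on $\{u<v\}$, and note that $Du=Dv$ almost everywhere on $\{u=v\}$.

\section{Paths and Barriers}

\subsection{Transported Paraboloids}
Let $\mathbb V=\R^d\times\R^d\times\R\times\R$. For $\mu=(a_\mu,q_\mu,b_\mu,t_\mu)\in\mathbb V$, put
\[
\mu[x,p]=\langle a_\mu,x\rangle+\langle q_\mu,p\rangle+b_\mu .
\]
A \emph{control} is an element $\ell\in\mathbb V$ with $t_\ell=1$. For controls, $|\ell|$ denotes the Euclidean norm of $(a_\ell,q_\ell,b_\ell)$.

A \emph{path} is a Lipschitz map $\Gamma=(a,q,b,t):[0,S]\to\mathbb V$ with $\Gamma(0)=0$. Its \emph{duration} is $t(S)$, and $\Gamma_s$ denotes its restriction to $[0,s]$. Given a compact convex set $\cF$ of controls, $\Gamma$ is an \emph{$\cF$-path} if $\dot\Gamma\in\cC(\cF)$ almost everywhere. Such a path can be parametrized by its last coordinate, and then $\dot\Gamma\in\cF$. This is called parametrization by time.

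Fix a small parameter $h>0$. For $k>0$, define
\begin{gather*}
J(y,\Gamma)=\int_0^S\langle\dot a(s),y+q(s)\rangle\,ds+b(S),\\
P^k_\Gamma(x)=kh^{-10}|y|^2-J(y,\Gamma),\qquad\text{where }y=x-q(S).
\end{gather*}
Neither quantity depends on the parametrization. The \emph{trajectory} associated with $k$, $x$, and $\Gamma$ is
\[
z(s)=\big(y+q(s),\ 2kh^{-10}y-a(s)\big)\in\R^{2d}.
\]

\begin{lemma}\label{L:variation}
One has $z(S)=(x,DP^k_\Gamma(x))$. For any path $\tilde\Gamma$ on $[0,S]$,
\begin{equation}\label{E:first}
\frac d{d\sigma}\Big|_{\sigma=0}P^k_{\Gamma+\sigma\tilde\Gamma}(x)=-\int_0^S\dot{\tilde\Gamma}(s)[z(s)]\,ds.
\end{equation}
At each Lebesgue point $s$ of $\dot\Gamma$, and for every $x$,
\begin{equation}\label{E:transport}
\partial_sP^k_{\Gamma_s}(x)=-\dot\Gamma(s)[x,DP^k_{\Gamma_s}(x)].
\end{equation}
\end{lemma}

\begin{proof}
The first claim and \eqref{E:transport} follow by direct differentiation, since $D_yJ=a(S)$. The left side of \eqref{E:first} equals
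\[
-2kh^{-10}\langle y,\tilde q(S)\rangle-\int_0^S\langle\dot{\tilde a},y+q\rangle\,ds-\int_0^S\langle\dot a,\tilde q-\tilde q(S)\rangle\,ds-\tilde b(S).
\]
Integrating the third term by parts gives the right side.
\end{proof}

\subsection{Self-Concordant Barriers}
The next statement collects the existence of the universal barrier of a convex cone and the basic properties of self-concordant barriers.

\begin{prop}[{\cite[Sections 2.1, 2.3, and 2.5]{NN}}]\label{P:barrier}
There is a number $\vartheta=\vartheta(d)\ge1$ with the following property. Let $\cC\subseteq\mathbb V$ be a closed convex cone that has nonempty interior and contains no line. Then there is a smooth convex function $R$ on $\operatorname{int}\cC$, tending to $+\infty$ at $\partial\cC$, such that $\|\nu\|_\mu=\langle D^2R(\mu)\nu,\nu\rangle^{1/2}$ is a norm for each $\mu$, and:
\begin{itemize}
\item[(B1)] $R(s\mu)=R(\mu)-\vartheta\log s$ for $s>0$, and $|\langle DR(\mu),\nu\rangle|\le\sqrt\vartheta\,\|\nu\|_\mu$;
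\item[(B2)] if $\|\mu-\mu_0\|_{\mu_0}\le\frac14$, then $\frac34\|\cdot\|_{\mu_0}\le\|\cdot\|_\mu\le\frac43\|\cdot\|_{\mu_0}$;
\item[(B3)] $\|\nu\|_\mu\le-\langle DR(\mu),\nu\rangle$ for every $\nu\in\cC$.
\end{itemize}
\end{prop}

By (B3), $R$ is nonincreasing in every direction belonging to $\cC$. It is essential below that none of these constants depends on the shape of $\cC$.

\part{Cone Comparison Principles}

\section{Construction of the Test Functions}\label{S:test}

The main technical step involves no equation. Given a compact convex set $\cF$ of controls, write $\hat F(z)=\max_{\ell\in\cF}\ell[z]$.

\begin{prop}\label{P:test}
Given $d$, $A\ge1$, and $\beta\in(0,1)$, there are $C_*,\sigma_*,h_*>0$ such that the following holds for $h<h_*$, with $\theta(t)=\beta(t^2+h^9t)$.

Let $\cF\subseteq\{|\ell|\le A\}$ be a compact convex set of controls. Suppose that it contains all controls within distance $h^{10}$ of some control $\ell_1$ with $b_{\ell_1}=0$. Let $u\in USC(B_{h^7})$ satisfy $u(0)=0$ and
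\begin{equation}\label{E:upper}
u(x)\le P^2_\Gamma(x)+\tfrac12\theta(t)
\end{equation}
whenever $\Gamma$ is an $\cF$-path of duration $t\le h^8$ and $|x-q(S)|\le h^8$.

Then there are a number $E>0$ and an upper jet $(x,p,X)$ of $u$ such that $z=(x,p)$ satisfies
\begin{equation}\label{E:sizes}
|z|\le C_*h^{7/2},\qquad|x|+|\hat F(z)|+h^9\le C_*E,
\end{equation}
and
\begin{equation}\label{E:goal}
\langle Xq_\ell+a_\ell,q_\ell\rangle\le3\beta\quad\text{for each }\ell\in\cF\text{ with }\ell[z]\ge\hat F(z)-\sigma_*E.
\end{equation}
\end{prop}

The rest of the section is the proof. Let $R$ be the barrier of $\cC=\cC(\cF)$, and set
\[
\delta=\frac1{200\vartheta},\qquad K=\frac8\delta\Big(1+\frac{A^2}\beta\Big).
\]
Fix $\kappa>0$ with $\kappa\le\delta/32$ and $12A\kappa\le\beta$. One further smallness condition on $\kappa$, depending only on $d$, appears in \eqref{E:convex}. Throughout, $h$ is small in terms of $d$, $A$, and $\beta$.

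\subsection{Selecting the Scale}
A \emph{configuration} is a triple $(y,\mu,\gamma)$, where $|y|\le h^8$, $\mu\in\operatorname{int}\cC$, and $\gamma$ is an $\cF$-path of duration $\tau>0$ such that $t:=t_\mu+\tau\le h^8$. Let $\Gamma$ be the path that runs along the segment from $0$ to $\mu$ and then follows $\mu+\gamma$. Put $x=y+q(S)$ and
\[
\Delta=\theta(t)+P^3_\Gamma(x)-u(x),\qquad E=\frac\Delta\tau,\qquad\Phi_0=\log E-\delta\log\tau+\delta R(\mu).
\]
By \eqref{E:upper},
\begin{equation}\label{E:Delta}
\Delta\ge\tfrac12\theta(t)+h^{-10}|y|^2,\qquad E\ge\tfrac\beta2(t+h^9).
\end{equation}

\begin{lemma}\label{L:scale}
The function $\Phi_0$ attains its infimum. Every configuration with $\Phi_0\le\min\Phi_0+1$ satisfies
\begin{equation}\label{E:scale}
E\le h^{17/2},\qquad t\le2E/\beta,\qquad|y|\le(2/\beta)^{1/2}h^5E.
\end{equation}
In particular, $t<h^8$ and $|y|<h^8$.
\end{lemma}

\begin{proof}
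If $\ell\in\cF$, then $\ell_1+\frac{h^{10}}{2A}(\ell_1-\ell)\in\cF$, so $(1+2Ah^{-10})\ell_1-\ell\in\cC$. Hence $h^{-10}\ell_1-\mu\in\cC$ in every configuration. By (B1) and (B3),
\begin{equation}\label{E:Rlower}
R(\mu)\ge R(h^{-10}\ell_1)=R(h^{20}\ell_1)-30\vartheta\log(1/h).
\end{equation}
Consider the configuration with $\mu=h^{20}\ell_1$, $\gamma(s)=s\ell_1$, $\tau=h^{20}$, and $x=0$. It has $P^3_\Gamma(0)=O(h^{30})$, and therefore $E\le3h^9$. Comparing with it, any configuration with $\Phi_0\le\inf\Phi_0+1$ obeys
\[
\log E\le1+\log(3h^9)+(20+30\vartheta)\delta\log(1/h).
\]
Thus $E\le9h^{35/4}\le h^{17/2}$. The other bounds follow from \eqref{E:Delta}.

Along a minimizing sequence, \eqref{E:Delta} and \eqref{E:Rlower} keep $\tau$ away from zero and $\mu$ in a compact subset of $\operatorname{int}\cC$. Parametrized by time, the paths are uniformly Lipschitz. Uniform limits of $\cF$-paths are $\cF$-paths, $J$ is continuous under this convergence, and $u$ is upper semicontinuous. Hence a minimizer exists.
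\end{proof}

\subsection{Penalizing Occupation Times}
Fix a minimizer of $\Phi_0$, with parameters $\mu_0$ and $\tau_0$, and abbreviate $\|\cdot\|_0=\|\cdot\|_{\mu_0}$. Cover the set
\[
\cF^\circ=\{\ell\in\cF\mid\tau_0\|\ell\|_0\le K\}
\]
by compact convex \emph{cells} $\cF_1,\dots,\cF_N\subseteq\cF$, each of diameter at most $\kappa$ for both $|\cdot|$ and $\tau_0\|\cdot\|_0$. By intersecting balls for the two norms, this can be done with $N$ bounded in terms of $d$, $A$, $K$, and $\kappa$. Put $\cF_0=\cF$.

A \emph{labeled configuration} is a configuration together with a decomposition $\gamma=\gamma_0+\dots+\gamma_N$, in which $\gamma_i$ is an $\cF_i$-path on the same parameter interval as $\gamma$. Let $T_i$ be the duration of $\gamma_i$, so that $\sum_iT_i=\tau$. Define
\[
\Phi=\Phi_0+\kappa\Pi,\qquad\Pi=\frac1{\tau_0^2}\sum_{i=0}^NT_i^2+4\Big(\frac\tau{\tau_0}-1\Big)^2+16\|\mu-\mu_0\|_0^2.
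\]
The compactness argument of Lemma \ref{L:scale} gives a minimizer of $\Phi$. From now on, all symbols refer to this minimizer.

The minimizer of $\Phi_0$, with its whole path labeled $0$, has $\Pi=1$. Hence the minimizer of $\Phi$ has $\Pi\le1$ and $\Phi_0\le\min\Phi_0+\kappa$. So \eqref{E:scale} holds, and
\begin{equation}\label{E:near}
\tfrac12\le\tau/\tau_0\le\tfrac32,\qquad\|\mu-\mu_0\|_0\le\tfrac14.
\end{equation}
Parametrize the initial segment by $[-1,0]$, and $\gamma$ by time on $[0,\tau]$. Let $z(s)$ be the trajectory with $k=3$, and let $z=(x,p)=z(\tau)$. Then $|z(s)-z|\le At$ for all $s$, and $|z(s)-z|\le A(\tau-s)$ for $s\ge0$.

\subsection{First Variations}
Set
\[
\lambda=\theta'(t)-(1+\delta)E+\frac{8\kappa\Delta(\tau-\tau_0)}{\tau_0^2},\qquad\pi_i=\frac{2\kappa\Delta T_i}{\tau_0^2}.
\]
By \eqref{E:Delta} and \eqref{E:near},
\begin{equation}\label{E:prices}
|\lambda|\le4E,\qquad\theta'(t)-\lambda\le2E,\qquad\frac\kappa2\,\frac{T_i}\tau\le\frac{\pi_i}E\le5\kappa.
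\end{equation}
The three variations below keep $x$ fixed, so they are computed by \eqref{E:first}.

First, append a short piece with control $\ell\in\cF_i$ and label $i$ at the end of the path. Minimality gives
\begin{equation}\label{E:append}
\ell[z]\le\lambda+\pi_i\quad\text{for all }\ell\in\cF_i.
\end{equation}

Second, multiply $\dot\gamma_i$ by $1+\sigma\chi(s)$, where $\chi$ is any bounded measurable function. Both signs of $\sigma$ are allowed. Hence $\dot\gamma_i(s)[z(s)]=(\lambda+\pi_i)\dot t_i(s)$ almost everywhere, where $t_i$ is the last coordinate of $\gamma_i$. By continuity,
\begin{equation}\label{E:used}
\hat F(z(s))\ge\lambda+\pi_i\quad\text{for all }s\text{ in the support of the measure }\dot t_i\,ds.
\end{equation}

Third, replace $\mu$ by $\mu+\sigma\ell$, where $\ell\in\cF$. With $\bar z=z(-\frac12)$, this gives
\[
\frac{\theta'(t)-\ell[\bar z]}\Delta=-\delta\langle DR(\mu),\ell\rangle-32\kappa\langle D^2R(\mu_0)(\mu-\mu_0),\ell\rangle.
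\]
By (B2), (B3), and \eqref{E:near}, the right side is at least $(\frac34\delta-8\kappa)\|\ell\|_0$. Therefore
\begin{equation}\label{E:norm}
\tfrac12\delta\,\Delta\,\|\ell\|_0\le\theta'(t)-\ell[z]+A^2t\quad\text{for all }\ell\in\cF.
\end{equation}

\subsection{Nearly Active Cells Are Used}
The purpose of the penalty is the following lemma.

\begin{lemma}\label{L:used}
There is a $\sigma_*>0$, depending only on $d$, $A$, and $\beta$, such that $\hat F(z)\ge\lambda+2\sigma_*E$. Every $\ell\in\cF$ with $\ell[z]\ge\hat F(z)-\sigma_*E$ belongs to a cell $\cF_i$ with $i\ge1$ and $T_i>0$.
\end{lemma}

\begin{proof}
For each label with $T_i>0$, let $s_i$ be the last point of the support of $\dot t_i\,ds$. List these labels as $i_1,\dots,i_n$ with $s_{i_1}\ge\dots\ge s_{i_n}$. Put $S_k=\tau^{-1}\sum_{j\le k}T_{i_j}$, so that $S_0=0$ and $S_n=1$. Only the labels $i_1,\dots,i_{k-1}$ are used after time $s_{i_k}$, and hence $\tau-s_{i_k}\le\tau S_{k-1}$.

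The function $\hat F$ is $A$-Lipschitz. Thus \eqref{E:prices}, \eqref{E:used}, and \eqref{E:scale} give
\[
\frac\kappa2(S_k-S_{k-1})\le\frac{\hat F(z(s_{i_k}))-\lambda}E\le\frac{\hat F(z)-\lambda}E+\frac{2A^2}\beta S_{k-1}.
\]
The case $k=1$ shows that $\hat F(z)>\lambda$. Since $n\le N+1$, iteration yields
\[
1\le(N+1)\Big(1+\frac{4A^2}{\beta\kappa}\Big)^N\,\frac2\kappa\,\frac{\hat F(z)-\lambda}E.
\]
This proves the first claim.

A control $\ell$ as in the second claim therefore has $\ell[z]>\lambda$. By \eqref{E:norm}, \eqref{E:prices}, and \eqref{E:scale},
\[
\tau_0\|\ell\|_0\le2\tau\|\ell\|_0\le\frac4{\delta E}(2E+A^2t)\le K.
\]
So $\ell\in\cF^\circ$, and $\ell\in\cF_i$ for some $i\ge1$. Now \eqref{E:append} forces $\pi_i>0$, that is, $T_i>0$.
\end{proof}

Together with \eqref{E:append} for $i=0$ and \eqref{E:prices}, the lemma gives $|\hat F(z)|\le5E$. Moreover, $|x|\le|y|+At$ and $|p|\le6h^{-10}|y|+At$. Thus \eqref{E:sizes} follows from \eqref{E:Delta} and \eqref{E:scale}.

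\subsection{The Second Variation}
It remains to construct $X$. Let $I=\{i\mid T_i>0\}$. For small $\eta=(y',\nu,(\sigma_i)_{i\in I})\in\R^d\times\mathbb V\times\R^I$, consider the labeled configuration
\[
y+y',\qquad\mu+\nu,\qquad(1+\sigma_i/T_i)\gamma_i\quad(i\in I),
\]
and mark its data with the subscript $\eta$. Its endpoint is $x+L\eta$, where $L$ is linear and $L(y',0,0)=y'$. Put
\[
\phi(\eta)=(1+\delta)\log(\tau_\eta/\tau)-\delta\big(R(\mu+\nu)-R(\mu)\big)-\kappa(\Pi_\eta-\Pi).
\]
Minimality says that $\Delta_\eta\ge\Delta e^{\phi(\eta)}$. Equivalently,
\begin{equation}\label{E:Psi}
u(x+L\eta)\le\Psi(\eta):=\theta(t_\eta)+3h^{-10}|y+y'|^2-J(y+y',\Gamma_\eta)-\Delta e^{\phi(\eta)},
\end{equation}
with equality at $\eta=0$. The function $\Psi$ is smooth, and its restriction to $\ker L$ has a local minimum at $0$. Since $D_{y'}\Psi(0)=p$, it follows that $\langle D\Psi(0),\eta\rangle=\langle p,L\eta\rangle$ and that $D^2\Psi(0)\ge0$ on $\ker L$. Hence the formula
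\begin{equation}\label{E:X}
\langle Xv,v\rangle=\min\big\{\langle D^2\Psi(0)\eta,\eta\rangle+\tfrac\beta4|\eta|^2\ \big|\ L\eta=v\big\}
\end{equation}
defines a symmetric matrix $X$, and the minimizer depends linearly on $v$. Inserting this minimizer in \eqref{E:Psi} shows that $(x,p,X)$ is an upper jet of $u$.

Now let $\ell$ be as in \eqref{E:goal}, and let $\cF_i$ be the cell provided by Lemma \ref{L:used}. The average control $\bar\ell=\gamma_i(\tau)/T_i$ lies in $\cF_i$. Choose $\eta$ with $y'=0$, $\nu=\ell-\bar\ell$, $\sigma_i=1$, and all other $\sigma_j$ equal to zero. Then
\[
L\eta=q_\ell,\qquad t_\nu=0,\qquad|\nu|\le\kappa,\qquad\tau_0\|\nu\|_0\le\kappa,\qquad|\eta|^2\le2.
\]
In the direction $\eta$, each of $t$, $\tau$, and $T_i$ increases at unit rate. Below, primes denote derivatives at $0$ in this direction.

The first term of $\Psi$ has second derivative $2\beta$. For the last term, (B1), (B2), and \eqref{E:near} give
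\[
\tau\phi'=1+\delta+O(\kappa),\qquad\tau^2\phi''=-(1+\delta)+O(\kappa),
\]
with constants depending only on $d$. If $\kappa$ is small enough, then
\begin{equation}\label{E:convex}
\tau^2(e^\phi)''=\delta(1+\delta)+O(\kappa)\ge0.
\end{equation}

Finally, $J''=2\int\langle\dot{\tilde a},\tilde q\rangle\,ds$, where $\tilde\Gamma$ is the segment from $0$ to $\nu$ followed by $\nu+\gamma_i/T_i$. The segment contributes at most $\kappa^2$ in absolute value. Parametrize the remaining piece by its own time $s\in[0,1]$. Its velocity then lies in $\cF_i$, so $|\dot{\tilde a}-a_\ell|\le\kappa$ and $|\tilde q(s)-sq_\ell|\le2\kappa$. Therefore
\[
|J''-\langle a_\ell,q_\ell\rangle|\le6A\kappa\le\beta/2.
\]
Combining these estimates with \eqref{E:X} gives
\[
\langle Xq_\ell,q_\ell\rangle\le2\beta-\langle a_\ell,q_\ell\rangle+\tfrac\beta2+\tfrac\beta2 .
\]
This is \eqref{E:goal}, and Proposition \ref{P:test} is proved. \qed

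\section{The Abstract Cone Comparison Principle}

This section proves Theorem \ref{T:core} by checking the hypotheses of Proposition \ref{P:test}. Constants denoted by $C$ do not depend on $h$.

\subsection{Regularizing the Cone}
Choose an open set $V$ with $Z\subseteq V\subset\subset U$, and let
\[
w_h(x)=\min_{y\in\overline V}\big\{w(y)+h^{-10}|x-y|^2\big\}.
\]
Then $|w_h-w|\le Ch^{10}$ on $\overline V$, and any minimizer $y$ satisfies $|x-y|\le Ch^{10}$.

Let $x$ lie in a fixed compact subset of $V$, and let $h$ be small. The vector $p=2h^{-10}(x-y)$ is bounded and is a viscosity subgradient of $w$ at $y$. The supersolution property and \eqref{E:clarke} give $H(y,p)=g(y,w(y))$. Therefore
\begin{equation}\label{E:infconv}
|H(x,p)-g(x,w_h(x))|\le Ch^{10}.
\end{equation}
Also $w_h(x+v)\le w_h(x)+\langle p,v\rangle+h^{-10}|v|^2$, so $p=Dw_h(x)$ wherever the gradient exists.

Let $x_h$ maximize $u-w_h$ over $\overline V$, and let $p_h$ be an associated vector as above. Along a sequence $h\to0$, which is fixed from now on, $z_h=(x_h,p_h)$ converges to some $z_*=(x_*,p_*)$. Here $x_*\in Z$ and $H(z_*)=g(x_*,w(x_*))$. With $e_*$ as in the theorem, define
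\begin{align*}
\tilde u(x)&=u(x_h+x)-u(x_h)-\langle p_h,x\rangle,\\
\tilde w(x)&=w_h(x_h+x)-w_h(x_h)-\langle p_h,x\rangle,\\
F(x,p)&=H(x_h+x,p_h+p)-H(z_h)-\langle e_*,x\rangle.
\end{align*}
All three functions vanish at the origin. On $B_{h^7}$, the function $\tilde w$ is $C$-Lipschitz and
\begin{equation}\label{E:touch}
\tilde u(x)\le\tilde w(x)\le h^{-10}|x|^2.
\end{equation}
By \eqref{E:infconv}, \eqref{E:clarke}, and a first-order expansion of $g$,
\begin{equation}\label{E:subsol}
F(x,p)\le Ch^{10}+C|\tilde w(x)|+o(1)|x|\quad\text{for }x\in B_{h^7},\ p\in\partial\tilde w(x),
\end{equation}
where $o(1)\to0$ uniformly as $h\to0$.

\subsection{The Set of Controls}
Choose $A\ge2$ such that $F$ is $(A-1)$-Lipschitz on a fixed ball about the origin for all small $h$. Fix $\beta\in(0,1)$, and let $C_*$ and $\sigma_*$ be the constants of Proposition \ref{P:test}. Choose $\epsilon\in(0,\frac12)$ with
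\begin{equation}\label{E:eps}
(4+A)\epsilon\le\beta/2,\qquad4C_*\epsilon\le\sigma_*.
\end{equation}
By (A2) at $z_*$, there is an $r\in(0,1)$ such that $\overline B_r\subseteq\R^{2d}$ lies in that ball and, for all small $h$,
\begin{equation}\label{E:A2F}
F(z)+\langle\xi,z'-z\rangle\le F(z')+\epsilon\big(|x'-x|+|F(z')-F(z)|\big)
\end{equation}
whenever $z,z'\in\overline B_r$ and $\xi\in\partial F(z)$. From here on, $C$ may depend on $r$.

Write $\mathcal E(z)=|x|+|F(z)|+h^9$. Let $\cF$ be the set of controls $\ell$ such that
\begin{equation}\label{E:defF}
|\ell|\le A,\qquad|b_\ell|\le h^3,\qquad\ell[z]\le F(z)+\epsilon\,\mathcal E(z)\quad\text{for all }z\in\overline B_r.
\end{equation}
This set is compact and convex. Pick $\xi_0\in\partial F(0)$ and put $\ell_1=(\xi_0,0,1)$. By \eqref{E:A2F} with $z=0$, the set $\cF$ contains all controls within distance $h^{10}$ of $\ell_1$ once $h$ is small.

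\begin{lemma}\label{L:upper}
If $h$ is small, then $\tilde w$ satisfies \eqref{E:upper}. Hence so does $\tilde u$.
\end{lemma}

\begin{proof}
The inequality in \eqref{E:defF} applies only to small gradients, so a rough estimate is needed first. Let $\ell\in\cF$, $x\in B_{h^7}$, and $p\in\partial\tilde w(x)$. Both $F(x,p)$ and $F(x,0)$ are at most $Ch^7$. There is an $\iota\in(0,1)$, independent of $h$, $x$, and $p$, such that $(x,\iota p)\in\overline B_r$. Convexity of the sublevel sets gives $F(x,\iota p)\le Ch^7$, and so $\ell[x,\iota p]\le Ch^7$. Since $|\ell[x,0]|\le2h^3$ and $\ell$ is affine, it follows that $\ell[x,p]\le Ch^3$.

Let $\Gamma$ be an $\cF$-path parametrized by time on $[0,t]$, with $t\le h^8$, and let $|y|\le h^8$. By the chain rule and the previous bound, $\tilde w(y+q(s))+J(y,\Gamma_s)\le\tilde w(y)+Ch^3s$. In view of \eqref{E:touch},
\begin{equation}\label{E:rough}
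(\tilde w-P^2_{\Gamma_s})(y+q(s))\le Ch^3s-h^{-10}|y|^2.
\end{equation}
Let $M(s)$ be the maximum of the left side over $|y|\le h^8$. Then $M$ is Lipschitz and $M(0)=0$.

Suppose that $M(s)>0$, that $M'(s)$ exists, and that $s$ is a Lebesgue point of $\dot\Gamma$. Let $y$ be a maximizer, and put $x=y+q(s)$ and $p=DP^2_{\Gamma_s}(x)$. By \eqref{E:rough}, $h^{-10}|y|^2\le Ch^3s$, so $|y|\le Ch^{21/2}$. The maximum is therefore interior, and $p\in\partial\tilde w(x)$. Also
\[
|x|\le As+h^9,\qquad|p|\le Ch^{1/2}.
\]
The bound on $b_\ell$ in \eqref{E:defF} gives $|J(y,\Gamma_s)|\le Ch^3s$, and hence $|\tilde w(x)|\le Ch^3s$. For small $h$, it follows from \eqref{E:subsol} that $F(x,p)\le\epsilon(s+h^9)$.

Since $(x,p)\in\overline B_r$, one may now use \eqref{E:transport} and \eqref{E:defF} to obtain
\[
M'(s)=\dot\Gamma(s)[x,p]\le F(x,p)+\epsilon\,\mathcal E(x,p)\le(4+A)\epsilon(s+h^9).
\]
Integrating and using \eqref{E:eps} gives $M(t)\le\frac12\theta(t)$.
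\end{proof}

\subsection{Proof of Theorem \ref{T:core}}
By Lemma \ref{L:upper}, Proposition \ref{P:test} applies to $\tilde u$. Let $E$, $z=(x,p)$, and $X$ be as in its conclusion. Given $\xi\in\partial F(z)$, define a control $\ell$ by
\[
\ell[z']=F(z)+\langle\xi,z'-z\rangle-\epsilon\big(|x|+|F(z)|\big).
\]
Then $|b_\ell|\le C|z|\le h^3$ for small $h$, and \eqref{E:A2F} shows that $\ell\in\cF$. Consequently,
\[
F(z)-\epsilon\,\mathcal E(z)\le\ell[z]\le\hat F(z)\le F(z)+\epsilon\,\mathcal E(z).
\]
Since $\epsilon<\frac12$, this and \eqref{E:sizes} imply $\mathcal E(z)\le2C_*E$. Thus $\hat F(z)-\ell[z]\le4C_*\epsilon E\le\sigma_*E$, and \eqref{E:goal} applies to $\ell$.

Now $\partial F(z)=\partial H(z_h+z)-(e_*,0)$. So the upper jet $(x_h+x,p_h+p,X)$ of $u$ satisfies
\[
\langle Xq+a-e_*,q\rangle\le3\beta\quad\text{for all }(a,q)\in\partial H(z_h+z).
\]
Moreover, $z_h+z\to z_*$ as $h\to0$. The point $z_*$ does not depend on $\beta$, so a diagonal argument with $\beta\to0$ completes the proof. \qed

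\part{Applications}

\section{Absolute Minimizers for General Hamiltonians}

For a general Hamiltonian, the role of a cone is played by a solution of a Hamilton--Jacobi equation whose level decreases along characteristics.

\begin{prop}\label{P:general}
Let $H$ be admissible in $U$ and coercive in $p$, locally uniformly in $x$. Let $u\in USC(U)$ satisfy $G_H^*(x,Du,D^2u)\ge0$. Suppose that $V\subset\subset U$ is open, $x_0\in V$, and $\psi$ is smooth near $\overline V$, with
\[
\psi(x_0)=u(x_0),\qquad\psi\ge u\text{ on }\partial V,\qquad\max_{\overline V}H(x,D\psi)<\lambda.
\]
Then there is a Lipschitz function $w\ge u$ on $\overline V$ such that $w(x_0)=u(x_0)$ and $H(x,Dw)\le\lambda$ almost everywhere in $V$.
\end{prop}

\begin{proof}
Let $g(x,r)=\lambda-\epsilon\arctan(r-\psi(x))$, with $\epsilon>0$ so small that $g>H(x,D\psi)$ everywhere. Consider the functions $w=\psi+\chi$ for which $\chi\ge0$ is Lipschitz in $\R^d$, $\chi$ vanishes outside $V\setminus\{x_0\}$, and $H(x,Dw)\le g(x,w)$ almost everywhere in $V$.

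This family contains $\psi$, and it is uniformly Lipschitz by coercivity. It is closed under maxima and, by \eqref{E:clarke} and the stability of viscosity subsolutions, under uniform limits. Thus it has a largest element $w$. The bump construction of Perron's method \cite[Section 4]{CIL} shows that $w$ is a viscosity solution of $H(x,Dw)=g(x,w)$ in $V\setminus\{x_0\}$. Also $g(x,w)\le\lambda$, because $w\ge\psi$.

Suppose that $\max_{\overline V}(u-w)>0$. Then Theorem \ref{T:core} applies in $V\setminus\{x_0\}$, with $e_*$ a positive multiple of $D\psi(x_*)-p_*$. Since $u$ is a subsolution, there are $(a_j,q_j)\in\partial H(x_j,p_j)$ with $\langle X_jq_j+a_j,q_j\rangle\ge0$. Any limit point $(a,q)$ belongs to $\partial H(x_*,p_*)$ and satisfies $\langle e_*,q\rangle\ge0$. But $H(x_*,D\psi(x_*))<H(x_*,p_*)$, so (A1) gives $\langle e_*,q\rangle<0$. This contradiction proves $u\le w$.
\end{proof}

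\begin{proof}[Proof of Theorem \ref{T:general}]
Let $u$ be a locally Lipschitz subsolution. Let $v\le u$ be a competitor in $V$, and let $\lambda>\esssup_VH(x,Dv)$. Since $Du=Dv$ almost everywhere on $\{u=v\}$, it suffices to prove $H(x_0,Du(x_0))\le\lambda$ at any point of differentiability $x_0\in V$ with $m:=(u-v)(x_0)>0$.

Let $V'=\{x\in V\mid u(x)-v(x)>m/2\}$, so that $V'\subset\subset V$. Mollify $v$ and add a constant to obtain a smooth $\psi$ with $\psi(x_0)=u(x_0)$. If the mollification scale is small, then $\psi>u$ on $\partial V'$, and convexity of the sublevel sets gives $H(x,D\psi)<\lambda$ on $\overline{V'}$.

On $V\times\R^d$, replace $H$ by $\max\{H,|p|-k\}$. This Hamiltonian is coercive, and it is admissible by Lemma \ref{L:examples}. For large $k$ it agrees with $H$ near all gradients of $u$ and $\psi$, so the hypotheses of Proposition \ref{P:general} hold in $V'$. The resulting function $w$ touches $u$ from above at $x_0$. Hence $Du(x_0)\in\partial w(x_0)$, and \eqref{E:clarke} gives $H(x_0,Du(x_0))\le\lambda$. The statement about solutions follows from the reductions in Section \ref{S:prelim}.

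Finally, suppose that $H$ is coercive and $u$ is only a locally bounded subsolution. Apply Proposition \ref{P:general} on a ball centered at $x_0$, with $\psi(x)=u(x_0)+k|x-x_0|^2$ and with $k$ and $\lambda$ large. This gives $u(x)\le u(x_0)+C|x-x_0|$ on the ball. The radius and $C$ can be chosen locally uniformly in $x_0$, so $u$ is locally Lipschitz.
\end{proof}

\section{Comparison Results for Finsler Metrics}\label{S:finsler}

In this section $\varphi$ is an admissible Finsler metric. Three standard facts about $\rho$ will be used. It is comparable to the Euclidean distance, the infimum defining it is attained, and $\rho(x_0,\cdot)$ is a viscosity solution of $\varphi^*(x,Dw)=1$ in $\R^d\setminus\{x_0\}$.

\subsection{Curved Cones}

\begin{prop}\label{P:curved}
Let $u\in USC(U)$ satisfy $G_\varphi^*(x,Du,D^2u)\ge\alpha$ for a constant $\alpha$. Let $V\subset\subset U$ be open and $x_0\in\R^d$. Suppose that $\chi\in C^2(\R)$ satisfies $\chi'\ge0$ and $\chi''<\alpha$ on an open interval containing $\rho(x_0,V)$. If $x_0\in V$, suppose also that $\chi'(0)=0$. Then $u-\chi(\rho(x_0,\cdot))$ attains its maximum over $\overline V$ on $\partial V$.
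\end{prop}

\begin{proof}
Put $w=\chi(\rho(x_0,\cdot))$. If the claim fails, the maximum points form a compact set $Z\subseteq V$.

Suppose that $\chi'$ vanishes at $\rho(x_0,x)$ for some $x\in Z$. Then $\chi''$ also vanishes there, so $\alpha>0$ and $(x,0,0)$ is an upper jet of $u$. This contradicts $G_\varphi^*(x,0,0)=0$.

Thus $x_0\notin Z$, and near $Z$ the function $w$ solves $\varphi^*(x,Dw)=g(w)$ with $g=\chi'\circ\chi^{-1}>0$. Apply Theorem \ref{T:core}, in which $e_*=g'(w(x_*))p_*$. For every $(a,q)\in\partial\varphi^*(x_*,p_*)$,
\[
\langle e_*,q\rangle=(g'g)(w(x_*))=\chi''(\rho(x_0,x_*)).
\]
Hence $\alpha\le\limsup_jG_\varphi^*(x_j,p_j,X_j)\le\chi''(\rho(x_0,x_*))$, a contradiction.
\end{proof}

\subsection{Finite Differences}
Following \cite{AS1,AS2}, define
\[
u^r(x)=\max\{u(y)\mid\rho(x,y)\le r\},\qquad v_r(x)=\min\{v(y)\mid\rho(y,x)\le r\}.
\]
Since geodesics exist, these operations preserve continuity, and $(u^r)^r=u^{2r}$ and $(v_r)_r=v_{2r}$. Also $(u^r)_r\ge u$ and $(v_r)^r\le v$.

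\begin{lemma}\label{L:FD}
Let $u\in USC(U)$. Suppose either that $G_\varphi^*(x,Du,D^2u)\ge\alpha$ for a constant $\alpha$, or that $u\in CCA_\varphi(U)$ and $\alpha=0$. Then $u$ is locally Lipschitz, and
\begin{equation}\label{E:FD}
u^{2r}(x)+u(x)-2u^r(x)\ge\alpha r^2\quad\text{whenever }\{\rho(x,\cdot)\le2r\}\subseteq U.
\end{equation}
\end{lemma}

\begin{proof}
Under the first hypothesis, take $\alpha'<\alpha$, with $\alpha'>0$ if $\alpha>0$. Under the second, take $\alpha'=0$. Let $\chi$ be the polynomial with $\chi''=\alpha'$, $\chi(0)=u(x)$, and $\chi(2r)=u^{2r}(x)$. The claim is that $\chi$ is nondecreasing on $[0,r]$ and
\begin{equation}\label{E:quad}
u(y)\le\chi(\rho(x,y))\quad\text{if }\rho(x,y)\le r.
\end{equation}
This gives $u^r(x)\le\chi(r)$, and \eqref{E:FD} follows on letting $\alpha'\to\alpha$.

If $\alpha'=0$, the claim follows from the definition of $CCA_\varphi$. If $\alpha'<0$, note that $\chi'(r)\ge0$, so $\chi$ attains its maximum over $[0,2r]$ at some $s\ge r$. Then \eqref{E:quad} follows from Proposition \ref{P:curved} with $V=\{0<\rho(x,\cdot)<s\}$.

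If $\alpha'>0$, choose $\chi_1\in C^2(\R)$ that vanishes on $(-\infty,0]$ and satisfies $0\le\chi_1''<\alpha$ and $\chi_1(2r)>2\alpha'r^2$. Proposition \ref{P:curved}, applied to $\chi_1$ on $\{\rho(x,\cdot)<2r\}$, gives $u^{2r}(x)-u(x)>2\alpha'r^2$. Hence $\chi'(0)>0$, and the proposition applies to $\chi$ on $\{0<\rho(x,\cdot)<2r\}$. This proves the claim.

For the Lipschitz bound, one may assume $\alpha'\le\alpha\le0$. If $S$ is a local upper bound for $u$, then \eqref{E:quad} gives
\[
u(y)-u(x)\le\Big(\frac{S-u(x)}{2r}+|\alpha'|r\Big)\rho(x,y)\quad\text{if }\rho(x,y)\le r.
\]
With $y$ fixed, this bounds $u$ from below near $y$. The same inequality then shows that $u$ is locally Lipschitz.
\end{proof}

Suppose that $u$ and $v$ are continuous in $U$, and that the set $Z$ of maximum points of $u-v$ is nonempty and compact. Fix an open set $V$ with $Z\subseteq V\subset\subset U$. Let $Z_r$ be the set of maximum points of $u^r-v_r$ in $\overline V$. As $r\to0$, these sets accumulate only in $Z$. For small $r$, every point of $Z_r$ satisfies
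\begin{equation}\label{E:two}
(u^r)^r-u^r\le(v_r)^r-v_r,\qquad(u^r)_r-u^r\le(v_r)_r-v_r.
\end{equation}
At such a point, therefore,
\begin{equation}\label{E:chain}
\begin{aligned}
u^{2r}+u-2u^r&\le(u^r)^r+(u^r)_r-2u^r\\
&\le(v_r)^r+(v_r)_r-2v_r\le v+v_{2r}-2v_r.
\end{aligned}
\end{equation}

\begin{lemma}\label{L:strict}
In this setting, let $\alpha_1,\alpha_2\in C(U)$, and suppose that $G_*^\varphi(x,Dv,D^2v)\le\alpha_2$. Suppose either that $G_\varphi^*(x,Du,D^2u)\ge\alpha_1$, or that $u\in CCA_\varphi(U)$ and $\alpha_1=0$. Then $\alpha_1\le\alpha_2$ at some point of $Z$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:FD} and its counterpart for supersolutions on balls of radius $3\Lambda r$. By \eqref{E:chain}, $\alpha_1\le\alpha_2+o(1)$ on $Z_r$. Now let $r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:cones}}
Lemma \ref{L:FD} and Theorem \ref{T:general} show that (i) implies (iii).

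Assume (iii), and suppose that (ii) fails for some $V$, $x_0$, and $\lambda$. For a suitable constant $k$, the set $W=\{x\in V\mid u(x)>k+\lambda\rho(x_0,x)\}$ is nonempty and compactly contained in $V$. By (iii), $\varphi^*(x,Du)\le\lambda$ almost everywhere in $W$. Take $x\in W$, and let $y$ be the last point outside $W$ on a geodesic from $x_0$ to $x$. By \eqref{E:clarke} and the chain rule,
\[
u(x)\le u(y)+\lambda\rho(y,x)=k+\lambda\rho(x_0,x).
\]
This contradicts $x\in W$.

Assume (ii), and suppose that (i) fails. Then there is a smooth $v$ such that $u-v$ has a strict local maximum at a point where $G_\varphi^*(x,Dv,D^2v)<0$. By upper semicontinuity, $G_*^\varphi(x,Dv,D^2v)\le G_\varphi^*(x,Dv,D^2v)\le\alpha_2$ nearby, for a constant $\alpha_2<0$. Since $u$ is continuous by Lemma \ref{L:FD}, this contradicts Lemma \ref{L:strict}.

It remains to prove the comparison principle. The functions $u$ and $v$ are continuous in $U$. If the principle fails, then $Z$ is a compact subset of $U$. Fix a small $r$, and let $Z_r'$ be the set of points at which $u^r$ attains its maximum over $Z_r$.

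Let $x\in Z_r'$. By Lemma \ref{L:FD}, all four expressions in \eqref{E:chain} vanish at $x$, so both inequalities in \eqref{E:two} are equalities. If $y$ realizes $(u^r)^r(x)$, then $v_r(y)-v_r(x)\le u^r(y)-u^r(x)$. Thus $y\in Z_r$, and so $u^r(y)\le u^r(x)$. It follows that all four differences in \eqref{E:two} vanish at $x$. Hence $u^r$ and $v_r$ are constant near $x$. The nonempty compact set $Z_r'$ is therefore open, which is impossible. \qed

\subsection{Proof of Theorem \ref{T:dirichlet}}
Suppose first that $c(x_0)>0$. Near $x_0$, the function $\max\{u,u(x_0)-1\}$ satisfies $G_\varphi^*\ge-C$, so it is Lipschitz by Lemma \ref{L:FD}. It then agrees with $u$ near $x_0$. Hence $u$, and likewise $v$, is locally Lipschitz in $\{c>0\}$.

Next suppose that $c(x_0)=0$. The claim is that $u(x_0)\le f(x_0)$. If not, choose $k$ and $\epsilon>0$ such that $u(x_0)>k$ and $f<k-\epsilon$ near $x_0$. There, $\max\{u,k\}$ satisfies $G_\varphi^*\ge0$, so it is continuous. Thus $u>k$ near $x_0$, and every upper jet of $u$ near $x_0$ satisfies $c\,G_\varphi^*\ge\epsilon$.

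For small $r$, apply \eqref{E:FD} on the Euclidean ball of radius $3\Lambda r$ about $x_0$, with $\alpha=\epsilon/\omega(3\Lambda r)$. The slopes $S(r)=r^{-1}(u^r(x_0)-u(x_0))$ are finite and nonnegative, and they satisfy
\[
S(2r)-S(r)\ge\frac{\epsilon r}{2\,\omega(3\Lambda r)}.
\]
By \eqref{E:osgood}, the sum of the right side over $r=2^{-j}r_0$, $j\ge1$, diverges. The sum of the left side is at most $S(r_0)$. This contradiction proves the claim. Symmetrically, $v(x_0)\ge f(x_0)$.

If $\max_{\overline U}(u-v)>0$, the set $Z$ of maximum points is therefore a compact subset of $\{c>0\}$. Lemma \ref{L:strict} applies in that open set with $\alpha_1=(u-f)/c$ and $\alpha_2=(v-f)/c$. But $\alpha_1>\alpha_2$ on $Z$, a contradiction. \qed

\section{Counterexamples}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Near the origin, $\varphi^*(x,p)=m(x)\|p\|_1$, where $m(x)=e^{-|x_2|-\dots-|x_d|}$ and $\|p\|_1=\sum_i|p_i|$. Let $B=B_r$ and $\Omega=\{x\in B\mid x_2\cdots x_d\ne0\}$. If $x\in\Omega$ and $p_1>0$, then $\partial\varphi^*(x,p)$ consists of the pairs
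\[
a=-m\|p\|_1(0,\sgn x_2,\dots,\sgn x_d),\qquad q=m\,(1,s_2,\dots,s_d),
\]
where $s_i=\sgn p_i$ if $p_i\ne0$, and $s_i\in[-1,1]$ is arbitrary otherwise. For a smooth function, the sub- and supersolution inequalities extend from $\Omega$ to $B$ by semicontinuity.

(a) For $u=\sin x_1$,
\[
\langle D^2u\,q+a,q\rangle=-m^2\Big(\sin x_1+\cos x_1\sum_{i\ge2}s_i\sgn x_i\Big).
\]
For small $r$, this vanishes for some allowed choice of the $s_i$. So $u$ is a solution. On the other hand, $\varphi^*(x,Du)=m\cos x_1$ attains its maximum value $1$ only at the origin. Let $\chi\in C_c^\infty(B_{r/2})$ equal $1$ near the origin, and put $v=u-\epsilon x_1\chi$. If $\epsilon>0$ is small, then $\sup_B\varphi^*(x,Dv)<1$. Hence $u$ is not an absolute minimizer.

(b) Let $u=x_1$ and $v=x_1+(|x|^2-r^2)/(8d)$. In $\Omega$, for small $r$,
\begin{align*}
G_\varphi^*(x,Du,D^2u)&=(d-1)m^2,\\
G_*^\varphi(x,Dv,D^2v)&=m^2\big(\tfrac14-(d-1)\|Dv\|_1\big)\le-\tfrac14m^2.
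\end{align*}
Thus $u$ is a subsolution and $v$ is a supersolution of both equations when $r$ is small. However, $u=v$ on $\partial B$ and $u>v$ in $B$.

(c) The Hamiltonian $\varphi^*$ is admissible in $\Omega$. By Theorem \ref{T:general}, $u=\sin x_1$ is an absolute minimizer there. If a pair $(\mathcal G^*,\mathcal G_*)$ as in the statement existed, $u$ would solve the corresponding equation in $\Omega$. Every upper jet of $u$ in $B$ has the form $(x,Du(x),D^2u(x)+Y)$ with $Y\ge0$, so it is a limit of upper jets at points of $\Omega$. The same is true of lower jets. By semicontinuity, $u$ would be a solution in all of $B$, and hence an absolute minimizer. This contradicts (a).
\end{proof}

\begin{remark}\label{R:osgood}
Let $\varphi$ be the Euclidean norm. Let $\omega$ be any continuous nondecreasing function with $\omega(0)=0$ and $\int_0^1dr/\omega(r)<+\infty$. Take $c(x)=\omega(|x|)$ and $f=0$, and put $\chi(r)=\int_0^r\int_0^s\omega(\sigma)^{-1}\,d\sigma\,ds$. Choose $r$ with $3\chi(r)\le1$. In $B_r$, consider
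\[
u(x)=2+3\chi(|x|),\qquad v(x)=1+2|x|/r.
\]
Away from the origin, $u-cG_\varphi^*=u-3\le0$ and $v-cG_*^\varphi=v\ge0$. At the origin, $u$ has no upper jet, and the inequality for $v$ holds because $c(0)=0$. Yet $u\le v$ on $\partial B_r$ and $u(0)>v(0)$. So Theorem \ref{T:dirichlet} fails for every such modulus.
\end{remark}

\appendix

\section{Admissible Hamiltonians}

\begin{lemma}\label{L:examples}
Let $\mathcal I$ be a compact metric space. The function $H=\max_{i\in\mathcal I}H_i$ is admissible in each of the following cases:
\begin{itemize}
\item[(a)] $H_i$ and $D_xH_i$ are continuous in $(i,x,p)$, and each $H_i$ is convex in $p$;
\item[(b)] $\mathcal I$ is finite, and each $H_i$ is admissible;
\item[(c)] $H_i$ and $DH_i$ are continuous in $(i,x,p)$, and each $H_i$ satisfies (A1).
\end{itemize}
\end{lemma}

Case (a) covers the three classes of metrics listed in the introduction. For the first, write $\varphi^*(x,p)=\max_{|v|=1}\langle p,v\rangle/\varphi(x,v)$. For the second, let $\mathcal I$ be a point. For the third, write $\varphi^*(x,p)=\max_i\langle f_i(x),p\rangle$.

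\begin{proof}
In each case $H$ is locally Lipschitz, and its sublevel sets in $p$ are convex. Call an index $i$ active at $z$ if $H_i(z)=H(z)$.

(a) Suppose that $DH(z)=(a,q)$ exists and that $i$ is active at $z$. Then $a=D_xH_i(z)$, and $q$ is the only subgradient of $H_i(x,\cdot)$ at $p$. Hence $H(x,p')\ge H(z)+\langle q,p'-p\rangle$ for all $p'$. If $z$ and $z'$ lie in a small enough neighborhood of a given point, then also
\[
H(z')\ge H_i(x,p')+\langle a,x'-x\rangle-\epsilon|x'-x|\ge H(z)+\langle DH(z),z'-z\rangle-\epsilon|x'-x|.
\]
Both inequalities persist under limits and convex combinations of gradients. They give (A1) and (A2).

(b) The set $\partial H(z)$ lies in the convex hull of the sets $\partial H_i(z)$ with $i$ active. For such $i$, one has $H_i(z')-H_i(z)\le H(z')-H(z)$. Since $s\mapsto s+\epsilon|s|$ is increasing when $\epsilon<1$, both (A1) and \eqref{E:A2} pass from the active $H_i$ to $H$.

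(c) The inclusion used in (b) still holds, and it gives (A1). It remains to check \eqref{E:A2} for $H_i$, uniformly over the indices active near a point $z_0=(x_0,p_0)$ with $H(z_0)>\inf H(x_0,\cdot)$. By (A1) and compactness, $|D_pH_i|$ is bounded below near $z_0$ for these indices.

Let $(a,q)=DH_i(z)$. Below, $o(1)$ denotes quantities that tend to zero uniformly as $z,z'\to z_0$. The intermediate value theorem provides a number
\[
s=(1+o(1))\big(H_i(x,p')-H_i(z)\big)\quad\text{with}\quad H_i\big(x,p'-sq/|q|^2\big)=H_i(z).
\]
Convexity of the sublevel set then gives $\langle q,p'-p\rangle\le s$. Since $H_i(x,p')=H_i(z')-\langle a,x'-x\rangle+o(1)|x'-x|$, this is \eqref{E:A2} for $H_i$.
\end{proof}

\end{document}
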